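\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\tilde}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
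\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\sExt}{\mathcal{E}\!\mathit{xt}}
\newcommand{\sEnd}{\mathcal{E}\!\mathit{nd}}
\newcommand{\sHom}{\mathcal{H}\!\mathit{om}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\IH}{IH}

\begin{document}

\title[Siegel Threefolds as Calabi--Yau Moduli Spaces]{Siegel Modular Threefolds as Moduli Spaces of Calabi--Yau Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

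\begin{abstract}
For every $d\geq 5$, we attach a simply connected Calabi--Yau manifold $X$ of dimension $2d-1$ to a general $(1,d)$-polarised abelian surface with an \'etale double cover. It is the universal cover of a moduli space of self-dual sheaves on the covering surface. We prove that every small deformation of $X$ comes from a deformation of the surface. For odd squarefree $d$, we show that the birational class of a very general $X$ determines the surface, its polarisation and the cover. The moduli space of these manifolds, taken with any polarisation or up to birational equivalence, is therefore birational to a Siegel modular threefold whose level grows with $d$. It is of general type for every prime $d\geq 37$. The main ingredients are the projective duality between the surface and the discriminant of an abelian fibration on $X$, and a computation of $H^2(X)$ and $H^3(X)$.
\end{abstract}

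\maketitle

\section{Introduction}

\subsection{Background}

By a \emph{Calabi--Yau manifold} we mean a simply connected complex projective manifold $X$ of dimension $n\geq 3$ with trivial canonical bundle and $H^0(X,\Omega^p_X)=0$ for $0<p<n$. These form one of the three classes in the Beauville--Bogomolov decomposition \cite{Bea83}. Their moduli spaces are much less understood than those of the other two classes.
\begin{itemize}
\item Abelian varieties and projective irreducible symplectic manifolds are parametrised by arithmetic quotients of symmetric domains. The arithmetic group depends on the degree of the polarisation, and the quotient tends to be of general type when the degree is large. See \cite{GHS07} for K3 surfaces and \cite{San97,Erd04} for abelian surfaces.
\item On a Calabi--Yau manifold every line bundle extends to every small deformation, so a polarisation imposes no condition on the moduli. The standard constructions have freely varying coefficients and lead to unirational moduli spaces.
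\end{itemize}

Some families of Calabi--Yau manifolds are parametrised by arithmetic quotients. There are the threefolds of Borcea and Voisin \cite{Bor97,Voi93}, the examples of Rohde and of Garbagnati and van Geemen \cite{Roh09,GvG10}, and the manifolds built from Enriques surfaces by Oguiso and Schr\"oer \cite{OS11} and by Sacc\`a \cite{Sac19}. In these constructions the group comes from a K3 surface with an automorphism or from a cyclic cover, and nothing plays the role of the degree. Gross and Popescu \cite{GP01} relate Calabi--Yau threefolds to the moduli space $\cA_{1,d}$ of $(1,d)$-polarised abelian surfaces. However, their threefolds give rational curves which cover $\cA_{1,d}$, so this relation is confined to small $d$.

This raises the question which we answer here: \emph{can a modular variety of arbitrarily high level, and in particular one of general type, parametrise the birational classes in a locally complete family of Calabi--Yau manifolds?} We know of no such family in the literature. We ask for birational classes because a polarisation can act as a marking which hides the geometry of the underlying moduli problem. For instance, the moduli space of Enriques surfaces is rational, while some moduli spaces of polarised Enriques surfaces are of general type \cite{GH16}.

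\subsection{Summary of main results}

Let $(A,L)$ be an abelian surface with a polarisation of type $(1,d)$, and let $\eta\in\Pic^0(A)$ have order two. Then $\eta$ defines an \'etale double cover of every curve in $|L|$. We compactify the resulting family of Prym varieties inside a moduli space of sheaves, and write $X(A,L,\eta)$ for the universal cover of the compactification. This requires an open condition on the triple, which we call \emph{admissibility}; see Definition \ref{def:admissible}. Our first main result describes this manifold and its deformations.

\begin{theorem*}[\ref{thm:cy}, \ref{thm:cohomology} and \ref{thm:deformations}]
Let $d\geq 5$, let $(A,L,\eta)$ be an admissible triple, and put $X=X(A,L,\eta)$. Then
\begin{enumerate}
\item $X$ is a Calabi--Yau manifold of dimension $2d-1$.
\item $X$ has Picard number two, and $H^3(X,\bQ)\cong H^1(A,\bQ)(-1)$ as Hodge structures.
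\item $h^1(X,T_X)=3$, and every small deformation of $X$ is the manifold attached to a small deformation of $(A,L,\eta)$.
\end{enumerate}
\end{theorem*}

The relevant triples are parametrised by a Siegel modular threefold $\cS_d=\Gamma_d\backslash\bH_2$, where $\Gamma_d$ is an intersection of paramodular groups of levels $d$ and $2d$. The admissible ones form a dense open subset $\cS_d^\circ$, and we write $X_s$ for the manifold attached to $s\in\cS_d^\circ$. Our second main result is a birational Torelli theorem.

\begin{theorem*}[\ref{thm:torelli}]
Let $d\geq 5$ be odd and squarefree, and let $s\in\cS_d^\circ$ be very general. If $s'\in\cS_d^\circ$ and $X_{s'}$ is birational to $X_s$, then $s'=s$.
\end{theorem*}

Together with the known results on the Kodaira dimension of $\cA_{1,d}$, these theorems answer the question above.

\begin{corollary*}[\ref{cor:moduli}]
Let $d\geq5$ be odd and squarefree. For every $s\in\cS_d^\circ$ and every ample class $h$ on $X_s$, the irreducible component of the moduli space of polarised Calabi--Yau manifolds through $(X_s,h)$ is birational to $\cS_d$. It is not uniruled if $d\geq 11$ and $d\neq 15$, and it is of general type if $d\geq 37$ is prime.
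\end{corollary*}

Our examples have dimension at least nine, and the dimension grows with the level. We prove nothing about threefolds.

The closest earlier work is that of Sacc\`a \cite{Sac19}, who obtains Calabi--Yau manifolds of odd dimension from relative Jacobians on Enriques surfaces. Our construction is an analogue of hers, with $\eta$ in place of the canonical bundle. The gain is that the moduli of the underlying surface now depend on the degree. Relative Prym varieties were realised as fixed loci of a duality by Markushevich and Tikhomirov \cite{MT07} and by Arbarello, Sacc\`a and Ferretti \cite{ASF15}. They use an antisymplectic involution of the surface and obtain symplectic varieties, whereas our involution is a translation. Smooth fixed loci of dualities on K3 surfaces are studied in \cite{FMOS22}.

The main work lies in showing that $X$ has neither more nor fewer moduli than the triple. The discriminant of the fibration $X\to|L|$ is the projective dual of $A$. Recovering a variety from a discriminant by biduality is a familiar method; see for instance \cite{HR04}. We use an infinitesimal form of it to bound $H^1(X,T_X)$ in terms of the normal bundle of $A$. This needs a description of the fibres only over a general point of the discriminant. For the Torelli theorem, we must also exclude that a second fibration of the same kind appears at the other end of the effective cone of $X$. We do this with the integral Hodge structure on $H^3(X)$.

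\subsection{Outline of the paper}

Section \ref{sec:construction} contains the construction of $X$ and the statement of Theorem \ref{thm:cohomology} on its cohomology. We prove that theorem in Section \ref{sec:cohomology}, after analysing the general singular fibre. In Section \ref{sec:deformations} we recover the triple from the fibration and determine the deformations of $X$. Section \ref{sec:torelli} proves the Torelli theorem and its corollary. We work over $\bC$ throughout.

\section{Relative Prym Varieties on Abelian Surfaces}\label{sec:construction}

In this section we introduce the triples and their moduli space. We then construct the relative Prym variety and pass to its universal cover. We fix $d\geq 5$ and put $n=2d-1$.

\subsection{Admissible triples}

A \emph{triple} $(A,L,\eta)$ consists of an abelian surface, an ample line bundle of type $(1,d)$, and an element of order two in $\Pic^0(A)$. An isomorphism of triples is an isomorphism of surfaces which matches $c_1(L)$ and $\eta$. After composing with a translation, we may assume that it matches $L$. Let $\varphi\colon\tilde A\to A$ be the \'etale double cover defined by $\eta$. Its covering involution $\sigma$ is a translation. We write $\tilde L=\varphi^*L$, and $\tilde C=\varphi^{-1}(C)$ for a curve $C\subset A$.

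\begin{definition}\label{def:admissible}
A triple is \emph{admissible} if $L$ is very ample and every curve in $|\tilde L|$ is integral.
\end{definition}

Let $\Lambda$ be the lattice with basis $e_1,f_1,e_2,f_2$. Let $E$ be the alternating form with $E(e_1,f_1)=1$ and $E(e_2,f_2)=d$ for which the two planes $\langle e_i,f_i\rangle$ are orthogonal. We put $\tilde\Lambda=\langle e_1,f_1,e_2,2f_2\rangle$ and
\[
\Gamma_d=\{g\in\Sp(\Lambda_\bQ,E): g\Lambda=\Lambda,\ g\tilde\Lambda=\tilde\Lambda\},\qquad \cS_d=\Gamma_d\backslash\bH_2.
\]
The points of $\cS_d$ are the isomorphism classes of triples for which $(H_1(A,\bZ),H_1(\tilde A,\bZ),c_1(L))$ is isomorphic to $(\Lambda,\tilde\Lambda,E)$. Sending a triple to $(A,L)$ or to $(\tilde A,\tilde L)$ defines finite surjective morphisms
\begin{equation}\label{eqn:covers}
\cS_d\to\cA_{1,d}\qquad\text{and}\qquad\cS_d\to\cA_{1,2d}.
\end{equation}

Both conditions in Definition \ref{def:admissible} are Zariski open. They hold at every point of $\cS_d$ where $A$ has Picard number one. Indeed, $\tilde L$ then generates the N\'eron--Severi group of $\tilde A$, and $L$ is very ample by Reider's theorem, since $d\geq5$ and $A$ contains no elliptic curve \cite[Section 10.4]{BL04}. So the admissible triples form a dense open subset $\cS_d^\circ\subset\cS_d$.

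From now on all triples are admissible. Let $B=|L|\cong\bP^{d-1}$, and let $p\colon\cC\to B$ be the universal curve. Its fibres are integral of arithmetic genus $d+1$. Let $D\subset B$ be the locus of singular curves, and put $U=B\setminus D$. Then $D$ is the dual variety of $A\subset\bP^{d-1}$. It is the image of
\[
\tilde D=\{(c,C)\in A\times B: C\text{ is singular at }c\},
\]
which is the bundle of lines in $N_A^\vee\otimes L$, where $N_A$ is the normal bundle of $A$. We use the following classical facts. The variety $D$ is an irreducible hypersurface, and its dual variety is $A$. A general curve $C\in D$ has a single singular point $c$, which is a node. The tangent hyperplane of $D$ at $C$ consists of the curves through $c$.

Define a local system $\bL$ of rank one on $A$ by $\varphi_*\bQ=\bQ\oplus\bL$. We use the same letter for its pullbacks. Since $\bL$ is non-trivial and $\cC$ is a projective bundle over $A$, we have
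\begin{equation}\label{eqn:acyclic}
H^*(A,\bL)=0\qquad\text{and}\qquad H^*(\cC,\bL)=0.
\end{equation}
Finally, let $V=(R^1p_*\bL)|_U$. This is a polarised variation of Hodge structure of rank $2d$. Its fibre at $C$ is the anti-invariant part $H^1(\tilde C,\bQ)^-$.

\subsection{The moduli space of self-dual sheaves}

Let $M$ be the moduli space of semistable sheaves on $\tilde A$ with Mukai vector $(0,c_1(\tilde L),-2d)$. Every curve of class $c_1(\tilde L)$ is a translate of a member of $|\tilde L|$, so it is integral. The points of $M$ are therefore torsion-free sheaves of rank one and degree zero on such curves, and all of them are stable. Hence $M$ is smooth and projective \cite{Muk84}. Duality preserves flat families of pure one-dimensional sheaves, and so
\[
\tau(F)=\sigma^*\sExt^1_{\tilde A}(F,\tilde L^{-1})
\]
defines an involution of $M$. If $F$ is supported on $\tilde C$ with $C\in B$, then $\tau(F)=\sigma^*F^\vee$, where $F^\vee=\sHom(F,\cO_{\tilde C})$.

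The fixed locus $M^\tau$ is smooth. The family of supports over $M^\tau$ is $\sigma$-invariant, so it descends to a family of curves on $A$. Their linear equivalence classes define a morphism $\lambda\colon M^\tau\to\Pic^{c_1(L)}(A)$.

\begin{lemma}\label{lem:smooth}
The morphism $\lambda$ is smooth.
\end{lemma}

\begin{proof}
Given $a\in\tilde A$, choose $Q\in\Pic^0(\tilde A)$ with $Q^2\cong t_a^*\tilde L\otimes\tilde L^{-1}$. As $\sigma$ acts trivially on $\Pic^0(\tilde A)$, we have
\[
\tau(t_a^*F\otimes Q)\cong t_a^*\tau(F)\otimes t_a^*\tilde L\otimes\tilde L^{-1}\otimes Q^{-1}\cong t_a^*\tau(F)\otimes Q.
\]
So $F\mapsto t_a^*F\otimes Q$ is an automorphism of $M^\tau$, and it covers $t_{\varphi(a)}^*$. Translations act transitively on $\Pic^{c_1(L)}(A)$. The claim now follows from generic smoothness.
\end{proof}

Thus $\lambda^{-1}(L)$ is smooth and projective, and it maps to $B$. Its fibre over $C$ consists of the sheaves $F$ in the compactified Jacobian $\overline J(\tilde C)$ with $F\cong\sigma^*F^\vee$. We call these sheaves \emph{self-dual}. The next lemma will let us ignore those which are not line bundles.

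\begin{lemma}\label{lem:boundary}
For every $C\in B$, the self-dual sheaves on $\tilde C$ which are not invertible form a set of dimension at most $d-1$.
\end{lemma}

\begin{proof}
We first recall a general fact. Let $G$ be torsion-free of rank one on an integral curve $C$, and put $C_G=\Spec\sEnd(G)$. A sheaf $G'$ of the same degree which is locally isomorphic to $G$ has the form $G\otimes N$ for a unique $N\in\Pic^0(C_G)$, namely $N=\sHom(G,G')$.

Let $\Phi$ be the set in the statement. Choose one point $x_i\in\tilde C$ over each singular point of $C$. Let $Z\subset\Phi\times\overline J(C)$ consist of the pairs $(F,G)$ such that $F$ and $\varphi^*G$ have isomorphic stalks at every $x_i$. This set is constructible: the condition says that some homomorphism from $F$ to a fixed sufficiently ample twist of $\varphi^*G$ is invertible at all the $x_i$. Since $\varphi$ is \'etale, the completed stalks of $F$ at the $x_i$ are realised by a fractional ideal on $C$. We can adjust its degree at a smooth point. So $Z\to\Phi$ is surjective.

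Let $(F,G)\in Z$, and let $\gamma$ be the arithmetic genus of $C_G$. The fibre of $Z$ over $F$ has dimension $\gamma$. On a Gorenstein curve we have $\sEnd(F^\vee)=\sEnd(F)$, so self-duality shows that $\sEnd(F)$ is $\sigma$-invariant. Hence $\tilde C_F=\tilde C\times_CC_G$, which is a connected \'etale double cover of $C_G$.

If $(F',G)\in Z$ is a second point, then $F'$ is isomorphic to $F$ at each $x_i$, and by self-duality also at each $\sigma(x_i)$. So $F'=F\otimes N$ with $N\in\Pic^0(\tilde C_F)$, and self-duality gives $N\otimes\sigma^*N\cong\cO$. These line bundles $N$ form a group of dimension $h^1(\cO_{\tilde C_F})^-=\gamma-1$. Thus the fibre of $Z$ over $G$ has dimension at most $\gamma-1$.

Finally, $G$ is not invertible. As $C$ has planar singularities, $\overline J(C)$ is irreducible of dimension $d+1$ by \cite{AIK77}. So $G$ lies in a set of dimension at most $d$. On the part of $\Phi$ with a given value of $\gamma$, we obtain the bound $d+(\gamma-1)-\gamma=d-1$.
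\end{proof}

The invertible sheaves in $\lambda^{-1}(L)$ form the open subset
\[
\cG=\ker\bigl(1+\sigma^*\colon\Pic^0(\tilde\cC/B)\to\Pic^0(\tilde\cC/B)\bigr).
\]
This is the fixed scheme of an involution of a smooth group scheme, so it is smooth over $B$. We define $Y$ to be the connected component of $\lambda^{-1}(L)$ which contains the zero section of $\cG$, and we put $Y^\lf=Y\cap\cG$.

\begin{proposition}\label{prop:prym}
The projective manifold $Y$ has dimension $n$ and trivial canonical bundle. Moreover,
\begin{enumerate}
\item All fibres of $Y\to B$ have dimension $d$, and the fibre over $C\in U$ is the Prym variety of $\tilde C\to C$;
\item $Y^\lf\to B$ is smooth, and its relative tangent bundle is the pullback of $\cO_B(-1)^{\oplus d}$;
\item $Y\setminus Y^\lf$ lies over $D$ and meets each fibre in dimension at most $d-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Lie algebra of $\cG$ is $R^1p_*(\eta|_\cC)$. On $A\times B$ we have the exact sequence
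\[
0\to(\eta\otimes L^{-1})\boxtimes\cO_B(-1)\to\eta\boxtimes\cO_B\to\eta|_\cC\to0.
\]
Since $H^*(A,\eta)=0$, it gives
\[
R^1p_*(\eta|_\cC)\cong H^2(A,\eta\otimes L^{-1})\otimes\cO_B(-1)\cong\cO_B(-1)^{\oplus d}.
\]
This proves (2) and shows that $\dim Y=2d-1$. Lemma \ref{lem:boundary} gives (3), and hence the dimension of the fibres. Over $U$, the morphism is smooth and proper, has connected total space, and has a section. Its fibres are therefore connected, so they are the identity components of the fibres of $\cG$. This proves (1). By (2) and $\omega_B\cong\cO_B(-d)$, the canonical bundle is trivial on $Y^\lf$. By (3), the complement of $Y^\lf$ has codimension at least two.
\end{proof}

\subsection{The universal cover}

Fix $C_0\in U$, and let $K=H_1(\tilde C_0,\bZ)^-$ be the first homology group of the corresponding Prym variety.

\begin{theorem}\label{thm:cy}
The group $\pi_1(Y)$ is a finite quotient of the group of coinvariants of $\pi_1(U)$ on $K$. The universal cover $X=X(A,L,\eta)$ of $Y$ is a Calabi--Yau manifold. The induced morphism $\pi\colon X\to B$ has a section, and its fibres over $U$ are abelian varieties isogenous to the Prym varieties.
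\end{theorem}

\begin{proof}
The fundamental group of the part of $Y$ over $U$ is $K\rtimes\pi_1(U)$, and it surjects onto $\pi_1(Y)$. The second factor maps to zero, because the zero section extends over the simply connected variety $B$. So $\pi_1(Y)$ is a quotient of the coinvariants. After tensoring with $\bQ$, these are dual to $H^0(U,V)$. The global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{Del71} shows that $H^0(U,V)$ is a quotient of $H^1(\cC,\bL)$, which vanishes by \eqref{eqn:acyclic}. Hence $\pi_1(Y)$ is finite. As $K$ surjects onto it, the fibres of $\pi$ over $U$ are connected. The zero section lifts to $X$.

Suppose that $X=X_1\times X_2$ with factors of positive dimension. They are simply connected, so $\pi^*\cO_B(1)$ is an exterior product of globally generated line bundles. Then $\pi$ is a product of two fibrations $X_i\to B_i$. Since $B$ is a projective space, we may assume that $B_1$ is a point. But then $X_1$ is a simply connected subvariety of an abelian variety, which is impossible. By the decomposition theorem \cite{Bea83}, $X$ is either Calabi--Yau or irreducible symplectic. Its dimension is odd, so it is Calabi--Yau.
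\end{proof}

We write $H=\pi^*\cO_B(1)$. We denote the preimage of $Y^\lf$ by $X^\lf$, and put $\Sigma=X\setminus X^\lf$.

\begin{remark}\label{rmk:families}
The construction works in families. After adding a level structure, we obtain a smooth irreducible threefold $S$, finite over $\cS_d^\circ$, which carries a family of triples. The relative version of $M$ is smooth over $S$. Indeed, the traceless obstruction spaces vanish, and the relevant component of the relative Picard scheme is smooth. Taking the fixed locus and using Lemma \ref{lem:smooth}, we get a smooth projective family $\cY\to S$ with a section. This section exhibits $\pi_1(S)$ as a subgroup of finite index in $\pi_1(\cY)=\pi_1(Y)\rtimes\pi_1(S)$. The corresponding \'etale cover is a smooth projective family $\cX\to S$ whose fibres are the manifolds $X(A,L,\eta)$.
\end{remark}

The following result controls the birational models of $X$. It is proved in the next section.

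\begin{theorem}\label{thm:cohomology}
We have $\Pic(X)=H^2(X,\bZ)\cong\bZ^2$. Moreover, there is an isomorphism of Hodge structures $H^3(X,\bQ)\cong H^1(A,\bQ)(-1)$.
\end{theorem}

\begin{remark}
As $\pi_1(Y)$ is finite, $Y$ lies in a fibre of the Albanese map of $M$. By \cite{Yos01}, this fibre is an irreducible symplectic manifold of generalised Kummer type and dimension $4d-2$. Since $h^{2,0}(Y)=0$, the submanifold $Y$ is Lagrangian in it. We will not use this.
\end{remark}

\section{Proof of Theorem \ref{thm:cohomology}}\label{sec:cohomology}

We begin with the integral monodromy of $\pi$ and use it to describe the fibre over a general point of $D$. This description is needed again in Section \ref{sec:deformations}. The theorem then follows from the decomposition theorem.

\subsection{Vanishing cycles}

Let $K_X$ be the kernel of $K\to\pi_1(Y)$. It is the first homology group of the fibre of $\pi$ over $C_0$. By Theorem \ref{thm:cy}, it contains $(g-1)K$ for every $g\in\pi_1(U)$. We write $\langle a,b\rangle=\frac12\,a\cdot b$ for half the intersection form on $K$.

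Consider a simple loop around a general point of $D$. Its vanishing cycle in $C_0$ has two disjoint lifts $\delta^+$ and $\delta^-=\sigma_*\delta^+$. We call $\delta=\delta^+-\delta^-\in K$ a \emph{vanishing class}. For $a\in K$ we have $\langle a,\delta\rangle=a\cdot\delta^+\in\bZ$. With a suitable orientation of the loop, the Picard--Lefschetz formula for its monodromy $T$ reads
\[
T(a)=a+\langle a,\delta\rangle\delta.
\]
Since $D$ is irreducible, all vanishing classes are conjugate under monodromy up to sign.

\begin{lemma}\label{lem:vanishing}
Every vanishing class $\delta$ is a non-zero primitive element of $K_X$, and $(T-1)K_X=\bZ\delta$.
\end{lemma}

\begin{proof}
Let $K_0\subset K$ be spanned by the vanishing classes. We first find two elements of $K_0$ with pairing one. The sections of $L$ which are singular at a given point $c$ form a vector space of dimension $d-3\geq2$. The Hessian determinant is a quadratic form on this space, so it has a non-trivial zero. We obtain an integral curve in $B$ with a singular point $c$ which is not a node.

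The Milnor fibre at $c$ has genus $\delta_c-r_c+1$, where $\delta_c$ is the delta invariant and $r_c$ is the number of branches. For a planar singularity other than a node, this genus is positive. So the Milnor fibre contains cycles $\alpha,\beta$ with $\alpha\cdot\beta=1$. A Lefschetz pencil passing close to the curve gives a Morsification of the singularity. Hence $\alpha$ and $\beta$ are integral combinations of vanishing cycles of that pencil. The double cover is trivial near $c$. Taking lifts, we see that $\alpha^+-\alpha^-$ and $\beta^+-\beta^-$ lie in $K_0$ and have pairing one.

By conjugacy, the subgroup $\langle K_0,\delta\rangle\subset\bZ$ does not depend on $\delta$. It therefore contains $\langle K_0,K_0\rangle=\bZ$. Choose $a\in K_0$ with $\langle a,\delta\rangle=1$. Then $\delta=(T-1)a$ lies in $K_X$. This holds for every $\delta$, so $a\in K_0\subset K_X$ and $(T-1)K_X=\bZ\delta$. Finally, $\langle a,-\rangle$ is integral on $K$, which shows that $\delta$ is primitive.
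\end{proof}

\subsection{The general singular fibre}

\begin{proposition}\label{prop:nodal}
Let $C\in D$ be general, and let $t$ be a local equation of $D$ at $C$. Write $X_C=\pi^{-1}(C)$ and $\Sigma_C=\Sigma\cap X_C$. Then
\begin{enumerate}
\item Near each point of $\Sigma_C$ there are functions $u,v$ on $X$ with independent differentials such that $t\circ\pi=uv$ and $\Sigma=\{u=v=0\}$. Moreover, $\Sigma\to D$ is smooth there;
\item $X_C$ is irreducible, and $\Sigma_C$ is an abelian variety of dimension $d-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) we may work on $Y$. The curve $\tilde C$ has two nodes $x$ and $\sigma(x)$, and near $x$ the family of curves is $z_1z_2=t$. Let $F$ be self-dual and not invertible. Then $F$ is non-invertible at both nodes. Near $x$ it is isomorphic to the sum $\cO_1\oplus\cO_2$ of the structure sheaves of the two branches. The versal deformation of the node together with this module is the cokernel of
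\[
\begin{pmatrix}z_1&u\\ v&z_2\end{pmatrix}
\]
on the curve $z_1z_2=uv$; see \cite[Section 3]{Fal96}. This gives functions $u,v$ near $F\in Y$ with $t=uv$, after absorbing a unit. They vanish simultaneously exactly on $Y\setminus Y^\lf$.

On tangent vectors in $\Ext^1_{\tilde C}(F,F)$, the pair $(du,dv)$ is the map to
\begin{equation}\label{eqn:local-ext}
\sExt^1_{\tilde C}(F,F)_x=\Ext^1(\cO_1,\cO_2)\oplus\Ext^1(\cO_2,\cO_1)\cong\bC^2.
\end{equation}
As $\tilde C$ is a curve, $\Ext^1_{\tilde C}(F,F)$ surjects onto the sum of the local groups at $x$ and $\sigma(x)$. The involution $\tau$ exchanges these two groups. So the $\tau$-invariant part of $\Ext^1_{\tilde C}(F,F)$ surjects onto \eqref{eqn:local-ext}. This invariant part is tangent to $Y$, and hence $du$ and $dv$ are independent. The last assertion of (1) is generic smoothness.

For (2), we restrict $\pi$ to the germ of a general line through $C$. By (1), the total space is a regular proper model of an abelian variety, with reduced special fibre and trivial canonical bundle. Its smooth locus is a weak N\'eron model on which an invariant volume form has no zeros or poles. Therefore the components of $X_C$ correspond bijectively to those of the special fibre of the N\'eron model \cite[Section 4.3]{BLR90}. The group of these components is the torsion subgroup of $K_X/(T-1)K_X$; see \cite[Expos\'e IX, Section 11]{SGA7}. It vanishes by Lemma \ref{lem:vanishing}, so $X_C$ is irreducible.

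The identity component of $\cG_C$ is an extension by $\bC^*$ of the Prym variety of the normalised double cover, which has dimension $d-1$. Hence $X_C\setminus\Sigma_C$ is a connected finite cover of a torsor under this group. It is homeomorphic to $\bR\times(S^1)^{2d-1}$, so it has two ends.

We count these ends in a second way. By (1), the normalisation of $X_C$ is a compact manifold. The preimage of $\Sigma_C$ in it is a smooth divisor, and is an \'etale double cover of $\Sigma_C$. This cover is trivial, since the two branches $u=0$ and $v=0$ are labelled by the two summands in \eqref{eqn:local-ext}. So the number of ends is twice the number of connected components of $\Sigma_C$. It follows that $\Sigma_C$ is non-empty and connected. By the proof of Lemma \ref{lem:boundary}, it is an \'etale cover of a torsor under the Prym variety of the normalised double cover. It is therefore an abelian variety.
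\end{proof}

\subsection{Cohomology in low degrees}

For a local system $W$ on $U$, we write $\IC(W)$ for its intersection complex on $B$, normalised so that it restricts to $W$ in degree zero. We write $\IH^i(W)$ for its cohomology. We use the decomposition theorem \cite{BBD82} in its Hodge-theoretic form \cite{Sai88}. The next lemma rests on the inequality of Goresky and MacPherson for supports; see \cite[Section 7.3]{Ngo10}.

\begin{lemma}\label{lem:supports}
Let $Z$ be a projective manifold, and let $f\colon Z\to B$ be surjective, equidimensional, and smooth over $U$. Let $\bM$ be a rational local system of rank one on $Z$ with monodromy in $\{\pm1\}$. Assume that no simple summand of $Rf_*\bM$ has support equal to $D$. Then for $k\leq3$ there is an isomorphism of Hodge structures
\[
H^k(Z,\bM)\cong\bigoplus_{i+j=k}\IH^i\bigl((R^jf_*\bM)|_U\bigr).
\]
\end{lemma}

\begin{proof}
Let $e$ be the dimension of the fibres. Consider a simple summand whose support has codimension $c$, and which is generically a local system in degree $m$. By Verdier duality, another summand with the same support sits in degree $2e+2c-m$. This degree is at most $2e$, so $m\geq2c$. Hence summands with $c\geq2$ do not contribute to cohomology in degrees below four. There are no summands with $c=1$ by assumption.
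\end{proof}

\begin{lemma}\label{lem:square}
Let $(A,L,\eta)$ and $(A,L,\eta')$ be admissible, with associated local systems $\bL,V$ and $\bL',V'$. Then for $i=0,1$ we have
\[
\IH^i(V\otimes V')\cong H^i(A,\bL\otimes\bL')(-1).
\]
If $\eta=\eta'$, this group is equal to its summand $\IH^i(\wedge^2V)$.
\end{lemma}

\begin{proof}
Let $P$ be the blowup of $A\times A$ along the diagonal. A point of $P$ determines a subscheme of length two in $A$. Let $Z\subset P\times B$ be the locus where this subscheme lies on the curve. As $L$ is very ample, $Z$ is a projective bundle over $P$. Let $\bM$ be the pullback of $\bL\boxtimes\bL'$ to $Z$. The blowup formula and \eqref{eqn:acyclic} give
\begin{equation}\label{eqn:blowup}
H^{i+2}(Z,\bM)\cong H^i(A,\bL\otimes\bL')(-1)\qquad\text{for }i=0,1.
\end{equation}

Let $f\colon Z\to B$ be the projection. Its fibre over $C$ maps bijectively to $C\times C$, except that there is a copy of $\bP^1$ over $(c,c)$ for each singular point $c$. So $f$ is equidimensional and smooth over $U$, where $Rf_*\bM$ restricts to $(V\otimes V')[-2]$.

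Now let $C$ have one node. As $\tilde C$ is irreducible, $H^*(C,\bL)$ is concentrated in degree one, and it has dimension $2d-1$. The same holds for $\bL'$. The stalk of $Rf_*\bM$ at $C$ therefore has total dimension $(2d-1)^2+1$. By Lemma \ref{lem:vanishing}, the local monodromy on each of $V$ and $V'$ has one Jordan block of size two and $2d-2$ blocks of size one. Its invariants on $V\otimes V'$ have dimension
\[
2+2(2d-2)+(2d-2)^2=(2d-1)^2+1.
\]
Thus $\IC(V\otimes V')[-2]$ accounts for the whole stalk, and no summand has support $D$. The first claim follows from Lemma \ref{lem:supports} and \eqref{eqn:blowup}.

If $\eta=\eta'$, the exchange of the two factors acts on $(Z,\bM)$. It acts trivially over the exceptional divisor of $P$, and hence on \eqref{eqn:blowup}. On $V\otimes V$ it acts by $a\otimes b\mapsto-b\otimes a$, so its invariant part is $\wedge^2V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cohomology}]
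We have $(R^j\pi_*\bQ)|_U\cong\wedge^jV$. We check the assumption of Lemma \ref{lem:supports} on a small disc which meets $D$ transversally at a general point $C$. By Proposition \ref{prop:nodal}, the vanishing cycles of $R\pi_*\bQ$ on this disc are the cohomology of a local system of rank one on the abelian variety $\Sigma_C$. Their total dimension is therefore at most $2^{2d-2}$. The summands with full support already contribute
\[
\sum_j\operatorname{rank}\bigl((T-1)|_{\wedge^jV}\bigr)=\sum_j\binom{2d-2}{j-1}=2^{2d-2}.
\]
A summand with support $D$ would add to this, so there is none. We obtain
\[
H^k(X,\bQ)\cong\bigoplus_{i+j=k}\IH^i(\wedge^jV)\qquad\text{for }k\leq3.
\]

The terms with $j=0$ give the cohomology of $B$. The terms with $j=1$ vanish by \eqref{eqn:acyclic}, because $\IC(V)[-1]$ is a summand of $Rp_*\bL$. By Lemma \ref{lem:square}, the terms with $j=2$ are $\bQ(-1)$ for $i=0$ and $H^1(A,\bQ)(-1)$ for $i=1$.

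It remains to see that $\wedge^3V$ has no invariants. The local system $V$ is semisimple and self-dual, and Lemma \ref{lem:square} shows that its endomorphisms are scalars. So it is irreducible. Its monodromy group is generated by transvections, and is therefore Zariski dense in the symplectic group by \cite[Lemme 5.11]{Del74}. That group contains $-1$, so $H^0(U,\wedge^3V)=0$.

We conclude that $b_2(X)=2$ and $H^3(X,\bQ)\cong H^1(A,\bQ)(-1)$. Since $X$ is a Calabi--Yau manifold, $\Pic(X)=H^2(X,\bZ)$ and this group is torsion-free.
\end{proof}

\section{Birational Models and Deformations}\label{sec:deformations}

In this section we use the discriminant of $\pi$ twice. First we recover the triple from it. Then we compare its first-order deformations with those of $A\subset\bP^{d-1}$.

\subsection{Recovering the triple from the fibration}

A birational map between Calabi--Yau manifolds is an isomorphism in codimension one. So it identifies their Picard groups and the spaces of sections of corresponding line bundles.

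\begin{proposition}\label{prop:recover}
Let $X$ and $X'$ be attached to admissible triples, and let $\psi\colon X\dashrightarrow X'$ be a birational map with $\psi^*H'\cong H$. Then the two triples are isomorphic.
\end{proposition}

\begin{proof}
Since $H^0(X,H)=H^0(B,\cO_B(1))$, the map $\psi$ covers a linear isomorphism $\beta\colon B\to B'$. A birational map between abelian varieties is an isomorphism. Hence $V\cong\beta^*V'$ over a dense open subset of $B$. By Lemma \ref{lem:vanishing}, $D$ is the unique prime divisor around which $V$ has non-trivial monodromy. Thus $\beta(D)=D'$.

By biduality we may now identify $(A,L)$ with $(A',L')$ in such a way that $\beta$ is the identity. Then $V\cong V'$ on $U$, and so $H^0(U,V\otimes V')\neq0$. Lemma \ref{lem:square} shows that $\bL\otimes\bL'$ is trivial, that is, $\eta=\eta'$.
\end{proof}

\begin{corollary}\label{cor:two}
At most two isomorphism classes of admissible triples give manifolds in the same birational class.
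\end{corollary}

\begin{proof}
For every birational map $\psi\colon X\dashrightarrow X'$, the class $\psi^*H'$ is effective and not big. It is primitive, because $H'$ has degree one on a line in the section of $\pi'$. By Theorem \ref{thm:cohomology}, the pseudo-effective cone of $X$ has exactly two boundary rays. So there are at most two possibilities for $\psi^*H'$. By Proposition \ref{prop:recover}, each of them determines the triple of $X'$.
\end{proof}

\subsection{Deformations via the discriminant}

\begin{theorem}\label{thm:deformations}
We have $h^1(X,T_X)=3$. Every small deformation of $X$ is the manifold attached to a small deformation of the triple $(A,L,\eta)$.
\end{theorem}

The proof needs two lemmas. The first says that $\pi$ deforms with $X$ to first order. Results of this kind are due to Koll\'ar \cite{Kol15} for elliptic fibrations, and were extended by Hodge-theoretic methods in \cite{BDF26}. We claim no novelty for the lemma, but include the short argument.

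\begin{lemma}\label{lem:fibration}
The map $H^1(X,T_X)\to H^1(X,\pi^*T_B)$ is zero.
\end{lemma}

\begin{proof}
Let $Z\in|H|$ be smooth. Contraction with the volume form identifies the map $H^1(X,T_X)\to H^1(Z,N_{Z/X})$ with the restriction map $H^{n-1,1}(X)\to H^{n-1,1}(Z)$. We claim that this map is zero.

Let $I^k\subset H^k(Z,\bQ)$ be the monodromy invariants for the family of smooth members of $|H|$. The universal divisor is a projective bundle over $X$. By the global invariant cycle theorem, $I^k$ is therefore the image of $H^k(X,\bQ)$. In particular, $I^{n-2}$ has no part of type $(0,n-2)$. The monodromy is semisimple \cite[Section 4.2]{Del71}, so Poincar\'e duality pairs $I^{n-2}$ perfectly with $I^n$. Hence $I^n$ has no part of type $(n-1,1)$, which proves the claim.

It follows that $Z$ extends to every first-order deformation $X_\epsilon$ of $X$. The extension of $H$ to $X_\epsilon$ is unique, because $H^1(X,\cO_X)=0$. The space $H^0(X,H)$ has a basis of sections with smooth zero loci, and we have shown that they all extend. So $\pi$ extends to a morphism $X_\epsilon\to B$. The obstruction to such an extension is the image of the class of $X_\epsilon$ in $H^1(X,\pi^*T_B)$, which is therefore zero.
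\end{proof}

The kernel of $d\pi$ is reflexive. By Proposition \ref{prop:prym}, it is isomorphic to $(H^{-1})^{\oplus d}$ outside codimension two, and hence everywhere. We thus have an exact sequence
\begin{equation}\label{eqn:tangent}
0\to(H^{-1})^{\oplus d}\to T_X\xrightarrow{d\pi}\pi^*T_B\to\cN\to0,
\end{equation}
where $\cN$ is supported in $\Sigma$. The second lemma is the infinitesimal form of biduality.

\begin{lemma}\label{lem:normal}
There is an injective linear map $H^0(X,\cN)\to H^0(A,N_A)$. The target has dimension $d^2+2$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:prym}(3), the part of $\Sigma$ over a proper closed subset of $D$ has codimension at least three in $X$. By Proposition \ref{prop:nodal}, exactly one component $\Sigma_0$ of $\Sigma$ dominates $D$, and it has codimension two. The sequence \eqref{eqn:tangent} shows that $\cN$ has projective dimension at most two. Its associated points therefore have codimension at most two, and the only possible one is the generic point $\xi$ of $\Sigma_0$. Proposition \ref{prop:nodal}(1) shows that $\cN_\xi$ has length one. It also shows that the image of $d\pi$ at a general point of $\Sigma_0$ is the tangent space of $D$.

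Let $\cL$ be the restriction of $L\boxtimes\cO_B(1)$ to $\tilde D$. Take $(c,C)\in\tilde D$, and let $f$ be an equation of $C$. Evaluation at $c$ defines a map
\[
T_CB=\Hom\bigl(\bC f,H^0(L)/\bC f\bigr)\to\Hom(\bC f,L_c).
\]
These maps form a surjection from the pullback of $T_B$ onto $\cL$. At a general point of $\tilde D$, its kernel is $T_CD$.

Since $\tilde D\to D$ is birational, we have a rational map $\Sigma_0\dashrightarrow\tilde D$. Let $W$ be the closure of its graph, with projections $r\colon W\to X$ and $q\colon W\to\tilde D$. The composition
\[
r^*T_X\to r^*\pi^*T_B\to q^*\cL
\]
vanishes at the generic point of the integral variety $W$, so it vanishes everywhere. We obtain a map $r^*\cN\to q^*\cL$ which is an isomorphism at the generic point.

The variety $\tilde D$ is smooth, and the general fibre of $q$ is connected by Proposition \ref{prop:nodal}(2). Hence $q_*\cO_W=\cO_{\tilde D}$. The direct image of $\cL$ on $A$ is $(N_A^\vee\otimes L)^\vee\otimes L=N_A$. We get a map
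\[
H^0(X,\cN)\to H^0(W,q^*\cL)=H^0(\tilde D,\cL)=H^0(A,N_A).
\]
A section in its kernel is zero in $\cN_\xi$, because this stalk has length one. As $\cN$ has no other associated point, the section is zero.

For the dimension, write $\bP=\bP^{d-1}$. The Euler sequence gives $h^0(T_\bP|_A)=d^2+1$ and $H^1(T_\bP|_A)\cong H^2(\cO_A)$. The map $H^1(T_A)\to H^1(T_\bP|_A)$ is contraction with $c_1(L)$, so it is surjective with a kernel of dimension three. The normal bundle sequence now gives $h^0(N_A)=(d^2+1)-2+3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deformations}]
The line bundle $H$ is globally generated of Iitaka dimension at least two. So $H^1(X,H^{-1})=0$ by Mumford's vanishing theorem \cite{Mum67}. Also $H^0(X,T_X)=H^0(X,\Omega_X^{n-1})=0$. Let $\cI$ be the image of $d\pi$. From \eqref{eqn:tangent} we see that $H^0(X,\cI)=0$, and that $H^1(X,T_X)$ injects into $H^1(X,\cI)$. Consider the exact sequence
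\[
0\to H^0(X,\pi^*T_B)\to H^0(X,\cN)\to H^1(X,\cI)\to H^1(X,\pi^*T_B).
\]
By Lemma \ref{lem:fibration}, the subspace $H^1(X,T_X)$ lies in the kernel of the last map. The first term has dimension $d^2-1$. Lemma \ref{lem:normal} therefore gives
\[
h^1(X,T_X)\leq(d^2+2)-(d^2-1)=3.
\]

The local deformation space of the triple is smooth of dimension three. As in Remark \ref{rmk:families}, it maps to the Kuranishi space of $X$, which is an analytic germ in $H^1(X,T_X)$. By Corollary \ref{cor:two}, this map has discrete fibres. Hence $h^1(X,T_X)=3$ and the map is open.
\end{proof}

\section{The Birational Torelli Theorem}\label{sec:torelli}

We now remove the ambiguity left by Corollary \ref{cor:two}, and then identify the moduli space.

\subsection{Excluding a second triple}

\begin{theorem}\label{thm:torelli}
Let $d\geq 5$ be odd and squarefree, and let $s\in\cS_d^\circ$ be very general. If $s'\in\cS_d^\circ$ and $X_{s'}$ is birational to $X_s$, then $s'=s$.
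\end{theorem}

Theorem \ref{thm:cohomology} already shows that the two abelian surfaces are isogenous. This is not enough, since $\cS_d$ has Atkin--Lehner involutions, which are induced by isogenies. The following lemma uses the integral cohomology to exclude them.

\begin{lemma}\label{lem:symplectic}
Let $z,z'\in\bH_2$ represent $s,s'\in\cS_d^\circ$, and assume that $\End(A_s)=\bZ$. If $X_s$ and $X_{s'}$ are birational, then $z'=gz$ for some $g\in\Sp(\Lambda_\bQ,E)$.
\end{lemma}

\begin{proof}
Let $O$ be a common open subset of $X_s$ and $X_{s'}$ whose complements have codimension at least two. We have an exact sequence
\[
0\to H^3(X_s,\bZ)\to H^3(O,\bZ)\to H^4(X_s,O;\bZ),
\]
in which the last group is torsion-free and pure of weight four. So $H^3(X_s,\bZ)$ is the preimage of the weight three part $W_3H^3(O,\bQ)$. The same holds for $X_{s'}$, and hence the two integral Hodge structures are isomorphic.

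Let $J_s$ be the dual of $H^3(X_s,\bZ)/\text{torsion}$, with the Tate twist which makes its weight $-1$. Theorem \ref{thm:cohomology} gives an isomorphism of Hodge structures
\[
\alpha_s\colon H_1(A_s,\bQ)\to J_s\otimes\bQ.
\]
As $\End(A_s)=\bZ$, the map $\alpha_s$ is unique up to a rational scalar, and $J_s$ has a unique primitive integral polarisation $E'_s$. Write $\alpha_s^*E'_s=c(s)E$. The class of $c(s)$ in $\bQ_{>0}/\bQ_{>0}^2$ does not depend on $\alpha_s$.

We claim that this class does not depend on $s$ either. Pull back the family of Remark \ref{rmk:families} to the universal cover of $S$, where both local systems become constant. There are countably many rational isomorphisms between their fibres. Each is a morphism of Hodge structures on a closed analytic subset, and these subsets cover a connected manifold. By Baire's theorem, a single isomorphism $\alpha$ works everywhere. At every point with $\End(A_s)=\bZ$, the form $E'_s$ is then the primitive positive integral multiple of $\alpha_*E$. This proves the claim.

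The isomorphism $J_s\cong J_{s'}$ shows that $\End(A_{s'})=\bZ$, and it matches $E'_s$ with $E'_{s'}$. It thus induces an isomorphism of Hodge structures $H_1(A_s,\bQ)\to H_1(A_{s'},\bQ)$ which multiplies $E$ by a square. A rational multiple of this isomorphism is the required element $g$.
\end{proof}

\begin{lemma}\label{lem:normaliser}
Let $d$ be odd and squarefree. If $g\in\Sp(\Lambda_\bQ,E)$ satisfies $g\Gamma_dg^{-1}\subset\Gamma_d$, then $g\in\Gamma_d$.
\end{lemma}

\begin{proof}
By strong approximation, the closure $P_\ell$ of $\Gamma_d$ in $\Sp_4(\bQ_\ell)$ is the common stabiliser of $\Lambda\otimes\bZ_\ell$ and $\tilde\Lambda\otimes\bZ_\ell$. For odd $\ell$, this is the stabiliser of a lattice of type $(1,1)$ or $(1,\ell)$. For $\ell=2$, it is the stabiliser of a self-dual lattice and of a hyperplane in its reduction. In each case $P_\ell$ contains an Iwahori subgroup. It is therefore a parabolic subgroup for the affine Tits system of $\Sp_4(\bQ_\ell)$; see \cite{IM65}. For a parabolic subgroup $P$ of a Tits system, $gPg^{-1}\subset P$ implies $g\in P$. Hence $g\in P_\ell$ for all $\ell$, and so $g\in\Gamma_d$.
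\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torelli}]
Let $R\subset\cS_d^\circ\times\cS_d^\circ$ be the set of pairs for which $X_s$ and $X_{s'}$ are birational. Graphs of birational maps form a constructible subset of each component of the relative Hilbert scheme of $\cX\times\cX\to S\times S$. So $R$ is a countable union of irreducible locally closed subvarieties. It suffices to show that each of these is either contained in the diagonal or does not dominate the first factor.

Suppose that $R_0$ is a counterexample. By Corollary \ref{cor:two}, it has dimension three. For $g\in\Sp(\Lambda_\bQ,E)$, consider the Hecke correspondence
\[
Z_g=\{(\Gamma_dz,\Gamma_dgz):z\in\bH_2\}\subset\cS_d\times\cS_d.
\]
It is a closed irreducible subvariety of dimension three. By Lemma \ref{lem:symplectic}, a very general point of $R_0$ lies on one of these countably many subvarieties. Hence $R_0$ is a dense open subset of some $Z_g$, and $g\notin\Gamma_d$.

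The stabiliser of a very general $z\in\bH_2$ in $\Sp(\Lambda_\bQ,E)$ is $\{\pm1\}\subset\Gamma_d$. So a very general fibre of $Z_g$ over the first factor consists of $[\Gamma_d:\Gamma_d\cap g^{-1}\Gamma_dg]$ points, none of them on the diagonal. This index is at least two by Lemma \ref{lem:normaliser}. Together with $s$ itself, we obtain three triples in the same birational class. This contradicts Corollary \ref{cor:two}.
\end{proof}

\subsection{The moduli space and its Kodaira dimension}

Polarised Calabi--Yau manifolds have quasi-projective coarse moduli spaces \cite{Vie95}. We use two results on the moduli spaces of abelian surfaces.
\begin{itemize}
\item A smooth projective model of $\cA_{1,m}$ has a non-zero canonical form if $m\geq13$ and $m\notin\{14,15,16,18,20,24,30,36\}$; see \cite{Gri94}.
\item The threefold $\cA_{1,m}$ is of general type if $m\geq37$ is prime; see \cite{Erd04}, which improves the bound of \cite{San97}.
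\end{itemize}

\begin{corollary}\label{cor:moduli}
Let $d\geq5$ be odd and squarefree. For every $s\in\cS_d^\circ$ and every ample class $h$ on $X_s$, the irreducible component $\cM$ of the moduli space of polarised Calabi--Yau manifolds through $(X_s,h)$ is birational to $\cS_d$. It is not uniruled if $d\geq 11$ and $d\neq 15$, and it is of general type if $d\geq 37$ is prime.
\end{corollary}

\begin{proof}
The subspace $H^2(Y,\bQ)\subset H^2(X,\bQ)$ contains $H$ and an ample class. By Theorem \ref{thm:cohomology}, the two spaces are equal. By Lemma \ref{lem:square}, every class restricts to a multiple of the principal polarisation on a smooth fibre of $Y\to B$. A class is determined by this multiple and by its degree on a line in the zero section. Both numbers are locally constant in families and invariant under isomorphisms of triples.

Thus $h$ extends canonically to all members of the family, and it is ample on the general member. We obtain a rational map $\cS_d\dashrightarrow\cM$. It is dominant by Theorem \ref{thm:deformations}, and it has degree one by Theorem \ref{thm:torelli}. For the last two statements, we use the finite covers \eqref{eqn:covers} and apply the results above with $m=2d$ and $m=d$ respectively.
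\end{proof}

\begin{example}
For $d=11$ we obtain Calabi--Yau manifolds of dimension $21$ whose moduli space is not uniruled. For $d=37$ we obtain Calabi--Yau manifolds of dimension $73$ whose moduli space is a Siegel modular threefold of general type. In both cases $h^{1,1}=h^{2,1}=2$ and $h^{n-1,1}=3$. By Theorem \ref{thm:torelli}, no further very general points are identified when we forget the polarisation and pass to birational classes.
\end{example}

\end{document}
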